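\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\PT}{{\sf PerfectTab}}
\newcommand{\PTs}{{\sf PerfectTab}_{\downarrow}}
\newcommand{\code}{{\sf code}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\pagestyle{plain}
\title{An elementary proof that vanishing of Schubert polynomial
coefficients is in ${\sf P}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Adve, C.~Robichaux and A.~Yong showed that a monomial occurs in a
\emph{Schubert polynomial} exactly when a certain tableau exists, and that
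this can be tested in polynomial time. We give a short proof of both
statements, starting from divided differences. The coefficients satisfy a
two-term recurrence, and an exchange between two columns shows that
existence of a tableau obeys the same recurrence. The test is then one
maximum flow computation. The proof uses no representation theory, no
Schubitope and no linear programming.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\emph{Schubert polynomials}, due to
A.~Lascoux--M.-P.~Sch\"utzenberger \cite{LS}, are representatives for the
Schubert classes of the flag manifold. We need only their definition and its
first consequences; see \cite[Chapter~2]{Manivel}.

The transposition $s_i=(i\ \ i+1)$ acts on $\Z[x_1,x_2,\ldots]$ by
exchanging $x_i$ and $x_{i+1}$. Put $\partial_if=(f-s_if)/(x_i-x_{i+1})$.
The longest element of $S_n$ has Schubert polynomial
$x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$, and the others are obtained from it by
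the first line of
\begin{equation}\label{eq:dd}
\partial_i\Sch_w=
\begin{cases}
\Sch_{ws_i} & \text{if } w(i)>w(i+1),\\
0 & \text{if } w(i)<w(i+1).
\end{cases}
\end{equation}
The second line follows from $\partial_i^2=0$. Appending fixed points to $w$
does not change $\Sch_w$, so (\ref{eq:dd}) holds for all
$w\in S_\infty=\bigcup_n S_n$ and all $i\geq 1$. For $w\in S_n$, the
polynomial $\Sch_w$ lies in $\Z[x_1,\ldots,x_n]$ and is homogeneous of degree
the length of $w$. Also $\Sch_{\rm id}=1$.

A \emph{diagram} is a finite set of boxes $(r,j)\in\Z_{>0}^2$, in matrix
coordinates. The \emph{Rothe diagram} of $w$ is
\begin{equation}\label{eq:rothe}
D(w)=\{(r,j)\ :\ j<w(r),\ \ j\notin\{w(1),\ldots,w(r-1)\}\}.
\end{equation}
Its row sizes, listed up to the last nonempty row, form
$\code(w)=(c_1,\ldots,c_L)$. The code determines $w$.

Write
\[\Sch_w=\sum_\alpha c_{\alpha,w}x^\alpha,\]
where $\alpha$ runs over finitely supported sequences of nonnegative
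integers. The decision problem {\sf Schubert} takes $\code(w)$ and
$\alpha\in\Z_{\geq0}^L$ as {\tt INPUT}, and asks whether
$c_{\alpha,w}\neq0$. The entries of the input may be exponentially large in
its length, so an efficient algorithm cannot list the boxes of $D(w)$. Our
aim is to reprove the main theorem of A.~Adve--C.~Robichaux--A.~Yong
\cite{ARY}.

\begin{theorem}[\cite{ARY}]\label{thm:P}
${\sf Schubert}\in{\sf P}$.
\end{theorem}

The algorithm below performs $O(L^8)$ additions, subtractions and
comparisons, whatever the size of the entries. It also runs in polynomial
time when bit operations are counted.

As in \cite{ARY}, the algorithm rests on a tableau criterion. A
\emph{perfect tableau} of shape $D$ gives each box of $D$ a positive integer
label, so that no label repeats within a column and each label in row $r$ is
at most $r$ (the \emph{row bound}). Let $\PT(D,\alpha)$ be the set of those
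with \emph{content} $\alpha$, that is, using each label $k$ exactly
$\alpha_k$ times. Let $\PTs(D,\alpha)$ consist of its members whose labels
increase down each column.

\begin{theorem}[\cite{ARY}]\label{thm:tab}
Each $c_{\alpha,w}$ is nonnegative, and
\[c_{\alpha,w}>0\iff \PT(D(w),\alpha)\neq\emptyset
\iff \PTs(D(w),\alpha)\neq\emptyset.\]
\end{theorem}

\begin{example}\label{ex:first}
Let $w=1246735$, so $\code(w)=(0,0,1,2,2)$. Only rows $3,4,5$ and columns
$3,5$ of $D(w)$ contain boxes. The perfect tableau
\[
\begin{array}{c|cc}
 & 3 & 5\\ \hline
3 & \boxed{1} & \\
4 & \boxed{2} & \boxed{4}\\
5 & \boxed{4} & \boxed{5}
\end{array}
\]
certifies $c_{(1,1,0,2,1),w}>0$. Two columns cannot hold three $1$'s, so
$c_{(3,2),w}=0$.
\end{example}

The proof in \cite{ARY} begins with the theorem of
A.~Fink--K.~M\'esz\'aros--A.~St.~Dizier \cite{FMS} that the exponent vectors
of $\Sch_w$ are the lattice points of the \emph{Schubitope} of \cite{MTY}.
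It converts the Schubitope inequalities into a tableau, encodes tableaux as
lattice points of a second polytope, proves that this polytope is integral,
and applies the ellipsoid method. One can bypass the Schubitope, since
\cite{FMS} reads off a form of Theorem~\ref{thm:tab} from the theorem of
W.~Kra\'skiewicz--P.~Pragacz \cite{KP} that $\Sch_w$ is the dual character of
a flagged Weyl module. Either way, the difficult implication, from a tableau
to a nonzero coefficient, comes from \cite{KP}. (The other implication also
follows from the balanced labellings of \cite{FGRS}.) Later work on the
supports of Schubert polynomials, such as \cite{CCMM,NW}, uses algebraic
geometry.

We prove Theorem~\ref{thm:tab} directly from (\ref{eq:dd}). Extracting one
coefficient from that identity gives a recurrence for $c_{\alpha,w}$
(Lemma~\ref{lem:rec}). This is a coefficientwise form of an identity of
P.~Nadeau--H.~Spink--V.~Tewari \cite{NST}. The closest antecedent of our
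argument is the work of D.~Anderson \cite{Anderson}, who reproves the theorem
of \cite{KP} by realizing their recurrence through filtrations of modules.
Our contribution is Proposition~\ref{prop:rec}: to decide vanishing, the
modules can be replaced by the familiar operation of taking the entrywise
minimum and maximum of two columns.

For Theorem~\ref{thm:P} we treat perfect tableaux as integer flows, a method
that is classical for $0/1$ matrices with given row and column sums
\cite{Gale}. From \cite{ARY} we keep the idea of grouping equal columns and
averaging over each group, and we prove the version we need. Apart from the
facts about $\Sch_w$ recalled above, we quote only two textbook results on
flows, stated in Section~\ref{sec:flow}. The separate theorem of \cite{ARY}
that computing $c_{\alpha,w}$ is $\#{\sf P}$-complete is not treated here.

\section{Perfect tableaux}

\subsection{One recurrence for coefficients and tableaux}\label{sec:rec}

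Throughout this subsection, $w\in S_\infty$, $\alpha\neq0$, and
\[i=\max\{k:\alpha_k>0\}.\]
Let $s_i\alpha$ be $\alpha$ with entries $i$ and $i+1$ exchanged, and let
$e_i$ be the $i$-th unit vector.

\begin{lemma}\label{lem:rec}
We have
\[
c_{\alpha,w}=c_{s_i\alpha,w}+
\begin{cases}
c_{\alpha-e_i,\,ws_i} & \text{if } w(i)>w(i+1),\\
0 & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Take the coefficient of $x^\alpha$ in
$\Sch_w=s_i\Sch_w+(x_i-x_{i+1})\partial_i\Sch_w$ and apply (\ref{eq:dd}).
The term $x_{i+1}\partial_i\Sch_w$ contributes nothing, as $\alpha_{i+1}=0$.
\end{proof}

Two simple observations prepare the tableau version of Lemma~\ref{lem:rec}.

\begin{lemma}\label{lem:sort}
For any diagram $D$ and any content $\beta$, if $\PT(D,\beta)\neq\emptyset$
then $\PTs(D,\beta)\neq\emptyset$.
\end{lemma}

\begin{proof}
Sort each column. If the $d$-th box from the top of a column is in row $r$,
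then the top $d$ boxes had $d$ distinct labels $\leq r$. So the $d$-th
smallest label of the column is $\leq r$, and the row bound survives.
\end{proof}

\begin{lemma}\label{lem:rothe}
Suppose $w(i)>w(i+1)$, and put $b=w(i+1)$. Then $(i,b)$ is the bottom box of
column $b$ of $D(w)$. Deleting this box and then interchanging rows $i$ and
$i+1$ produces $D(ws_i)$.
\end{lemma}

\begin{proof}
The first assertion is immediate from (\ref{eq:rothe}). Let
$U=\Z_{>0}\smallsetminus\{w(1),\ldots,w(i-1)\}$. By (\ref{eq:rothe}), rows
$i$ and $i+1$ of $D(w)$ are $\{j\in U:j<w(i)\}$ and $\{j\in U:j<b\}$. Those
of $D(ws_i)$ are $\{j\in U:j<b\}$ and $\{j\in U:j<w(i),\ j\neq b\}$. All
other rows agree.
\end{proof}

\begin{proposition}\label{prop:rec}
$\PT(D(w),\alpha)\neq\emptyset$ if and only if at least one of the following
holds:
\begin{itemize}
\item[(I)] $\PT(D(w),s_i\alpha)\neq\emptyset$;
\item[(II)] $w(i)>w(i+1)$ and $\PT(D(ws_i),\alpha-e_i)\neq\emptyset$.
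\end{itemize}
\end{proposition}

\begin{proof}
Put $b=w(i+1)$. Note that if all labels of a perfect tableau are $\leq i$,
then interchanging its rows $i$ and $i+1$ leaves it perfect.

\smallskip\noindent
($\Leftarrow$) A tableau as in (I) has no label $i$; change each $i+1$ to
$i$. Given a tableau as in (II), interchange rows $i$ and $i+1$ and add the
box $(i,b)$ with label $i$. By Lemma~\ref{lem:rothe}, the shape is now
$D(w)$, and the other boxes of column $b$ lie above row $i$, so their labels
are $<i$. In both cases we obtain an element of $\PT(D(w),\alpha)$.

\smallskip\noindent
($\Rightarrow$) By Lemma~\ref{lem:sort}, there is a tableau
$T\in\PTs(D(w),\alpha)$. Its largest label is $i$.

\smallskip\noindent
{\sf Case 1:} (No box of row $i$ has label $i$.) Then every $i$ lies strictly
below row $i$. Changing each $i$ to $i+1$ gives (I).

\smallskip\noindent
{\sf Case 2:} ($T(i,j)=i$ for some $j$.) Labels increase down columns, so
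$(i,j)$ is the bottom box of column $j$. Thus $(i,j)\in D(w)$ and
$(i+1,j)\notin D(w)$, which by (\ref{eq:rothe}) forces
\[b\leq j<w(i).\]
In particular $w(i)>w(i+1)$, and Lemma~\ref{lem:rothe} applies.

\begin{claim}\label{claim:exchange}
Some $T'\in\PTs(D(w),\alpha)$ has $T'(i,b)=i$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:exchange}]
If $j=b$, take $T'=T$. Suppose $b<j$. If $(r,j)\in D(w)$, then $b<j<w(r)$ and
$r\leq i<w^{-1}(b)$, so $(r,b)\in D(w)$. Hence, counting from the bottom, the
$d$-th box of column $b$ exists and is weakly south of the $d$-th box of
column $j$, whenever the latter exists.

Read from the bottom, let the labels of columns $j$ and $b$ be
\[i=p_1>p_2>\cdots>p_m
\qquad\text{and}\qquad
q_1>q_2>\cdots>q_{m'},\]
respectively, where $m\leq m'$. Form $T'$ by replacing, for each $d\leq m$,
\[p_d\ \text{ with }\ \min(p_d,q_d)
\qquad\text{and}\qquad
q_d\ \text{ with }\ \max(p_d,q_d).\]
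Both sequences remain strictly decreasing, and the content is unchanged. The
row bound holds in column $j$ because no label there has grown. It holds in
column $b$ because any label that entered this column moved weakly south.
Finally, $T'(i,b)=\max(p_1,q_1)=i$.
\end{proof}

Delete the box $(i,b)$ from $T'$ and interchange rows $i$ and $i+1$. By
Lemma~\ref{lem:rothe}, the result lies in $\PT(D(ws_i),\alpha-e_i)$. This
gives (II).
\end{proof}

\begin{example}
In Example~\ref{ex:first} we have $i=5$, $j=5$ and $b=3$. The exchange and
the deletion are
\[
\begin{array}{c|cc}
 & 3 & 5\\ \hline
3 & \boxed{1} & \\
4 & \boxed{2} & \boxed{4}\\
5 & \boxed{4} & \boxed{5}\\
6 & &
\end{array}
\quad\longmapsto\quad
\begin{array}{c|cc}
 & 3 & 5\\ \hline
3 & \boxed{1} & \\
4 & \boxed{4} & \boxed{2}\\
5 & \boxed{5} & \boxed{4}\\
6 & &
\end{array}
\quad\longmapsto\quad
\begin{array}{c|cc}
 & 3 & 5\\ \hline
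3 & \boxed{1} & \\
4 & \boxed{4} & \boxed{2}\\
5 & & \\
6 & & \boxed{4}
\end{array}
\]
The last tableau has shape $D(ws_5)=D(1246375)$ and content $(1,1,0,2)$.
\end{example}

\subsection{Description via flows}\label{sec:flow}

Consider a directed network with a source, a sink, $V$ vertices, $E$ arcs and
nonnegative integer capacities. Flows are real-valued unless we say
otherwise. We use two facts.
\begin{itemize}
\item[(F.1)] Some maximum flow is integral \cite{FF}.
\item[(F.2)] A maximum flow can be found with $O(VE^2)$ additions,
subtractions and comparisons, on integers bounded by the network size and the
total capacity \cite{EK}.
\end{itemize}

Let $D\subseteq[L]\times[N]$ and $\alpha\in\Z_{\geq0}^L$, where
$[L]=\{1,\ldots,L\}$. Suppose $[N]$ is partitioned into \emph{blocks}
$P_1,\ldots,P_\ell$ so that all columns in $P_h$ have their boxes in the same
set of rows $R_h$. Put $\lambda_h=\#P_h$. Define a network $\N$ with inner
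vertices $u_k$, $v_{k,h}$ and $z_{r,h}$, for $k\in[L]$, $h\in[\ell]$ and
$r\in R_h$. Its arcs, with their capacities, are
\[
\text{source}\xrightarrow{\ \alpha_k\ }u_k
\xrightarrow{\ \lambda_h\ }v_{k,h}
\xrightarrow{\ \lambda_h\ }z_{r,h}
\xrightarrow{\ \lambda_h\ }\text{sink},
\]
where the arc $v_{k,h}\to z_{r,h}$ is present only if $k\leq r$. Call a flow
\emph{full} if it saturates every arc leaving the source and every arc
entering the sink. With $|\alpha|=\sum_k\alpha_k$, a flow is full exactly
when its value equals both $|\alpha|$ and $\#D$. A full flow is necessarily
maximum.

\begin{proposition}\label{prop:flow}
$\PT(D,\alpha)\neq\emptyset$ if and only if $\N$ has a full flow.
\end{proposition}

\begin{proof}
First consider the network $\N_0$ in which each column is its own block, so
that every $\lambda_h$ is $1$. Given a perfect tableau, send one unit through
$u_k,v_{k,j},z_{r,j}$ for each box $(r,j)$ with label $k$. This is a full
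flow. Conversely, if $\N_0$ has a full flow, then it has an integral one by
(F.1). Each $z_{r,j}$ then receives its unit from a single $v_{k,j}$, and
$k\leq r$; give $(r,j)$ the label $k$. No label repeats in a column, since
$v_{k,j}$ receives at most one unit. The label $k$ is used $\alpha_k$ times,
by conservation at $u_k$.

Now take any partition into blocks. Summing a full flow of $\N_0$ over the
columns of each block gives a full flow of $\N$. Conversely, given a full
flow of $\N$, divide the flow on each arc belonging to $P_h$ equally among
the $\lambda_h$ corresponding arcs of $\N_0$. This gives a full flow of
$\N_0$.
\end{proof}

\section{Compressing Rothe diagrams}

It remains to find few blocks for $D(w)$, without listing its columns.

\begin{proposition}\label{prop:blocks}
Let $\code(w)=(c_1,\ldots,c_L)$ and $N=\max_{r\leq L}w(r)$. Then
$D(w)\subseteq[L]\times[N]$, and $[N]$ has a partition into at most $2L$
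blocks whose data $(\lambda_h,R_h)$ can be computed from $\code(w)$ in
$O(L^3)$ operations.
\end{proposition}

\begin{proof}
By (\ref{eq:rothe}), $w(r)$ is the $(c_r+1)$-st smallest positive integer
outside $\{w(1),\ldots,w(r-1)\}$. To find it, start with $t=c_r+1$, scan
$w(1),\ldots,w(r-1)$ in increasing order, and add $1$ to $t$ whenever the
scanned number is $\leq t$. After each step, $t$ is the $(c_r+1)$-st smallest
positive integer avoiding the numbers scanned so far. Keeping a sorted list,
we obtain $w(1),\ldots,w(L)$ in $O(L^2)$ operations.

Let $a_1<\cdots<a_L=N$ be these values, and put $a_0=0$. By (\ref{eq:rothe}),
no box lies east of column $N$, and column $j$ of $D(w)$ depends only on how
$j$ compares with $a_1,\ldots,a_L$. So we may take as blocks the singletons
$\{a_d\}$ and the nonempty intervals $\{j:a_{d-1}<j<a_d\}$, for $d\in[L]$.
Each $\lambda_h$ is found from the endpoints of its block. Each $R_h$ is
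found in $O(L^2)$ operations by testing (\ref{eq:rothe}) on the first column
of the block.
\end{proof}

\section{Proofs of Theorems \ref{thm:P} and \ref{thm:tab}}

\subsection{Proof of Theorem \ref{thm:tab}}

The second equivalence is Lemma~\ref{lem:sort}. Fix $n$. We show for all
$w\in S_n$ that $c_{\alpha,w}\geq0$, with strict inequality exactly when
$\PT(D(w),\alpha)\neq\emptyset$. We induct on $|\alpha|$ and, for fixed
$|\alpha|>0$, downward on $i=\max\{k:\alpha_k>0\}$.

If $\alpha=0$, then $c_{\alpha,w}$ is $1$ for $w={\rm id}$ and $0$ otherwise,
while a tableau exists exactly when $D(w)=\emptyset$, that is, when
$w={\rm id}$. If $i>n$, then $c_{\alpha,w}=0$, and the row bound excludes the
label $i$.

Let $i\leq n$. The induction hypothesis applies to $(s_i\alpha,w)$, whose
last nonzero index is $i+1$. If $w(i)>w(i+1)$, then $ws_i\in S_n$, and it
also applies to $(\alpha-e_i,ws_i)$. Hence both summands in
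Lemma~\ref{lem:rec} are nonnegative. The first is positive exactly when (I)
holds, and the second exactly when (II) holds. Proposition~\ref{prop:rec}
completes the induction.
\qed

\subsection{Proof of Theorem \ref{thm:P}; an application}

Given $\code(w)$ and $\alpha$, use Proposition~\ref{prop:blocks} to build the
network $\N$ for $D(w)$ and $\alpha$. It has $O(L^2)$ vertices and $O(L^3)$
arcs, so (F.2) finds a maximum flow in $O(L^8)$ operations. Return {\tt YES}
exactly when its value equals both $|\alpha|$ and $\#D(w)=c_1+\cdots+c_L$.
This answer is correct by Proposition~\ref{prop:flow} and
Theorem~\ref{thm:tab}. Since $N\leq L+\max_r c_r$, every integer that occurs
has bit length polynomial in the length of the input. So the running time is
polynomial in the bit model as well.
\qed

\medskip
The saturation theorem of \cite{FMS}, conjectured in \cite{MTY}, was an
ingredient of the proof in \cite{ARY}. Here it is a consequence.

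\begin{corollary}[\cite{FMS}]
If $\alpha$ is a lattice point in the convex hull of
$\{\beta:c_{\beta,w}>0\}$, then $c_{\alpha,w}>0$.
\end{corollary}

\begin{proof}
We may assume $w\neq{\rm id}$. By Theorem~\ref{thm:tab} and
Proposition~\ref{prop:flow}, each $\beta$ with $c_{\beta,w}>0$ lies in
$\Z_{\geq0}^L$, and its network has a full flow. Write $\alpha$ as a convex
combination of such $\beta$. The same combination of their flows is a full
flow for $\alpha$. Now apply the two results in the other direction.
\end{proof}

\end{document}
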